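\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Purifying Random Taxes with Two Rules and a Calendar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ramsey problem with complete markets and give a short proof of the theorem of Shen and K\"ubler that optimal tax lotteries can be purified when the agent is patient. Since the government faces a single constraint, purification reduces to matching one number. This is done by alternating between two stationary tax rules on a calendar fixed in advance. The argument needs neither analytic utility, nor finite support of the lottery, nor a Slater condition. It works for every discount factor $\beta\ge 1/(1+\pi_{\min})$, where $\pi_{\min}$ is the smallest transition probability of government spending. Unlike the original bound, this one does not depend on the utility functions.
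\end{abstract}

\noindent\textit{JEL classification}: C61, E62, H21

\section{Introduction}
How to spread distortionary taxes over time and across states is an old question in public finance (\citealp{barro1979}). We take it up in the complete markets economy of \cite{lucas1983}, with a government that may randomize its taxes. The implementability constraint of this economy can be non-convex, so lotteries need not be redundant. \cite{citanna2024} study when they are optimal and point to the role of prudence.

\cite{shen2026} show that a patient government can do without them. Their main theorem states that an optimal lottery can be \emph{purified}, that is, replaced by a deterministic plan with the same welfare and the same present value of surpluses, provided that
\begin{equation}\label{eq:SK}
1>\beta\ge\max_{g\in\mathcal G}\frac{M_g-1}{M_g-1+\pi_{\min}}.
\end{equation}
Here $M_g$ bounds the number of maximizers of the one-period Lagrangian in spending state $g$. Their proof, the only earlier one we know, has four parts. A duality result from \cite{shen2025} confines the lottery to the maximizers of the Lagrangian. A count of zeros of analytic functions shows that there are finitely many maximizers. The lottery is then averaged into one probability vector for each state. Finally, all histories ending in a given state are sorted by discounted probability and distributed among the $M_g$ maximizers, by an extension of a lemma of \cite{fudenberg1991} to event trees.

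In this paper, we obtain the first part directly from a separating line in the plane and replace the other three by two observations. First, among maximizers of the Lagrangian, welfare is an affine function of the surplus. There is therefore no need to reproduce the probabilities of the lottery. It is enough to reproduce its total surplus, and for this only the maximizers with the lowest and the highest surplus are needed. Second, the choice between these two can be made date by date, for all histories at once. What remains is to write a number as a subsum of a series, which takes a few lines. The resulting theorem has weaker hypotheses than the original, and the plan that it delivers depends only on the date and the current shock.

The tools are classical. That two stationary policies suffice under one constraint is familiar from \cite{beutler1985}, and \cite{altman1993} alternate between stationary policies instead of randomizing. Both papers concern long-run averages. The fact about subsums goes back to \cite{kakeya1914} (see \citealp{nitecki2011}). Its greedy proof is the two-outcome form of the device used by \cite{sorin1986}, \cite{fudenberg1991} and \cite{shen2026}. Our contribution is the reduction of the purification theorem to one application of this scalar fact.

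Section~\ref{sec:model} sets up the lottery problem. Section~\ref{sec:pur} contains the theorem and its entire proof. Section~\ref{sec:scope} adds two complements, on lotteries that are not optimal and on small discount factors, and Section~\ref{sec:concl} offers closing comments. The complements are proved in the Appendix and play no role in the main argument.

\section{The Ramsey problem}\label{sec:model}
We use the model of \citet[Section~2]{shen2026}. Government spending follows a Markov chain on a finite set $\mathcal G$ with transition probabilities $\pi(g'|g)$. Initial spending $g_0$ and initial debt $b_{-1}$ are given, and a history $g^t$ has probability $\pi(g^t|g_0)$. The representative agent has discount factor $\beta\in(0,1)$ and period utility $u(c)+v(\ell)$. In state $g$, labor $\ell$ lies in the non-empty interval $I_g=[\underline c+g,\bar\ell]$ and consumption is $c=\ell-g$. Period welfare and the primary surplus, valued at marginal utility, are
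\[
F_g(\ell)=u(\ell-g)+v(\ell),\qquad G_g(\ell)=u'(\ell-g)(\ell-g)+v'(\ell)\ell .
\]

A \emph{plan} $x$ specifies a labor supply $\ell_t(g^t)\in I_{g_t}$ for every $t\ge1$ and every history $g^t$. Its welfare and surplus are
\[
\bar F(x)=\sum_{t\ge1}\sum_{g^t}\beta^t\pi(g^t|g_0)F_{g_t}(\ell_t(g^t)),\qquad
\bar G(x)=\sum_{t\ge1}\sum_{g^t}\beta^t\pi(g^t|g_0)G_{g_t}(\ell_t(g^t)).
\]
The set $L$ of plans carries the product topology, and a \emph{lottery} is a Borel probability measure $P\in\mathcal P(L)$. We write $\bar F(P)$ and $\bar G(P)$ for the expectations under $P$, and we regard plans as degenerate lotteries. A \emph{lottery solution} is a pair $(\ell_0^*,P^*)$ that solves
\begin{equation}\label{eq:lottery}
\begin{aligned}
\max_{\ell_0\in I_{g_0},\,P\in\mathcal P(L)}\quad & F_{g_0}(\ell_0)+\bar F(P)\\
\text{s.t.}\quad & G_{g_0}(\ell_0)+\bar G(P)\ge b_{-1}u'(\ell_0-g_0).
\end{aligned}
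\end{equation}

\section{Purification: Complete Markets}\label{sec:pur}
The idea is that an optimal lottery mixes only among tax rates that trade welfare for surplus at one common rate. Always choosing the one with the lowest surplus raises at most as much as the lottery, and always choosing the one with the highest surplus raises at least as much. The government can start from the first policy and collect the shortfall by switching to the second on selected dates. If the agent is patient, no date outweighs all later dates together, and the shortfall can be collected exactly.

\subsection{The purification theorem}
We need one assumption on preferences and one on spending.
\begin{assumption}\label{ass:cont}
For each $g\in\mathcal G$, the functions $F_g$ and $G_g$ are continuous on $I_g$.
\end{assumption}
\begin{assumption}\label{ass:trans}
The number $\pi_{\min}=\min_{g,g'\in\mathcal G}\pi(g'|g)$ is positive.
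\end{assumption}
By the first assumption, $F_g$ and $G_g$ are bounded. Hence all series below converge absolutely and can be interchanged with expectations.

A \emph{rule} assigns a labor supply in $I_g$ to each state $g$. Given two rules $\ell^-,\ell^+$ and a set of dates $T\subseteq\{1,2,\dots\}$, the \emph{calendar plan} $x^T$ chooses $\ell^+(g_t)$ if $t\in T$ and $\ell^-(g_t)$ otherwise. The notion of purification is that of \citet[Definition~3.1]{shen2026}.
\begin{definition}
A plan $x$ purifies a lottery $P$ if $\bar F(x)=\bar F(P)$ and $\bar G(x)=\bar G(P)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:cont} and \ref{ass:trans} hold, and suppose that either
\begin{enumerate}
\item[(a)] $\beta\ge1/(1+\pi_{\min})$, or
\item[(b)] $F_g+\lambda G_g$ has only one maximizer on $I_g$ for every $g\in\mathcal G$ and $\lambda\ge0$.
\end{enumerate}
Then, for every solution $(\ell_0^*,P^*)$ of \eqref{eq:lottery}, some calendar plan purifies $P^*$.
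\end{theorem}

The proof has three steps. Write $F^*=\bar F(P^*)$ and $G^*=\bar G(P^*)$.

\paragraph{Step 1. A separating line.}
Any lottery with surplus at least $G^*$ is feasible together with $\ell_0^*$, so
\begin{equation}\label{eq:opt}
\bar G(P)\ge G^*\quad\Longrightarrow\quad\bar F(P)\le F^*.
\end{equation}
The pairs $(\bar F(P),\bar G(P))$ thus form a convex subset of the plane that misses the quadrant $(F^*,\infty)\times(G^*,\infty)$. Separating the two sets gives $\mu,\lambda\ge0$, not both zero, such that $P^*$ maximizes $\mu\bar F+\lambda\bar G$ over all lotteries.

Let $A_g$ be the non-empty compact set of maximizers of $\mu F_g+\lambda G_g$ on $I_g$. The function $\mu\bar F+\lambda\bar G$ is a sum over histories with positive weights, and each term can be maximized separately. A lottery therefore maximizes it if and only if $\ell_t(g^t)\in A_{g_t}$ almost surely at every history. Hence
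\begin{gather}
P^*\bigl(\ell_t(g^t)\in A_{g_t}\bigr)=1\quad\text{for all $t\ge1$ and all $g^t$},\label{eq:support}\\
\mu\bar F(x)+\lambda\bar G(x)=\mu F^*+\lambda G^*\quad\text{for every plan $x$ that always chooses in $A_{g_t}$}.\label{eq:line}
\end{gather}
If $\mu=0$, follow at all dates a rule that maximizes $F_g$ over $A_g$. This plan has $\bar G=G^*$ by \eqref{eq:line} and $\bar F\ge F^*$ by \eqref{eq:support}, so it purifies $P^*$ by \eqref{eq:opt}. We may therefore assume $\mu>0$ and rescale so that $\mu=1$.

\paragraph{Step 2. Two rules and one equation.}
Let $\ell^-(g)$ minimize and $\ell^+(g)$ maximize $G_g$ over $A_g$. By \eqref{eq:line}, a calendar plan $x^T$ built from these rules purifies $P^*$ as soon as $\bar G(x^T)=G^*$. Let $p_t(g)$ be the probability that $g_t=g$, and put
\[
d_g=G_g(\ell^+(g))-G_g(\ell^-(g))\ge0,\qquad a_t=\beta^t\sum_{g\in\mathcal G}p_t(g)\,d_g .
\]
Then $\bar G(x^T)=\bar G(x^\emptyset)+\sum_{t\in T}a_t$, so it remains to find $T$ with
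\begin{equation}\label{eq:target}
\sum_{t\in T}a_t=r,\qquad\text{where }r=G^*-\bar G(x^\emptyset).
\end{equation}
By \eqref{eq:support}, $G^*$ lies between the surplus from always using $\ell^-$ and the surplus from always using $\ell^+$. That is, $0\le r\le\sum_{t\ge1}a_t$.

\paragraph{Step 3. The calendar.}
For $t\ge1$, $p_t(g)$ is an average of transition probabilities, so $\pi_{\min}\le p_t(g)\le1$. With $D=\sum_g d_g$, this gives
\begin{equation}\label{eq:tail}
\sum_{s>t}a_s\ \ge\ \frac{\beta\pi_{\min}}{1-\beta}\,\beta^tD\ \ge\ \beta^tD\ \ge\ a_t .
\end{equation}
The middle inequality holds in case (a) because $\beta\pi_{\min}\ge1-\beta$, and in case (b) because $D=0$. The next lemma, due to \cite{kakeya1914}, now solves \eqref{eq:target}.

\begin{lemma}\label{lem:kakeya}
Let $(a_t)_{t\ge1}$ be non-negative and summable, with $a_t\le\sum_{s>t}a_s$ for all $t$. Then every $r\in[0,\sum_{t\ge1}a_t]$ equals $\sum_{t\in T}a_t$ for some set $T$.
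\end{lemma}
\begin{proof}
Start from $r_1=r$. If $r_t\ge a_t$, put $t$ in $T$ and set $r_{t+1}=r_t-a_t$. Otherwise set $r_{t+1}=r_t$. The bounds $0\le r_t\le\sum_{s\ge t}a_s$ pass from $t$ to $t+1$: in the first case by subtracting $a_t$, and in the second because $r_t<a_t\le\sum_{s>t}a_s$. Hence $r_t\to0$, which is the claim.
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Relation to Shen and K\"ubler (2026)}
The bound \eqref{eq:SK} always places the economy in one of the two cases of the theorem.
\begin{corollary}\label{cor:SK}
Let Assumptions \ref{ass:cont} and \ref{ass:trans} hold. For each $g$, let $M_g$ be a number such that $F_g+\lambda G_g$ has at most $M_g$ maximizers on $I_g$ for all $\lambda\ge0$. If $\beta$ satisfies \eqref{eq:SK}, then every lottery solution of \eqref{eq:lottery} can be purified.
\end{corollary}
\begin{proof}
If $M_g<2$ for all $g$, case (b) applies. If $M_g\ge2$ for some $g$, then \eqref{eq:SK} implies (a), since $m/(m+\pi_{\min})$ increases in $m$.
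\end{proof}

Corollary~\ref{cor:SK} contains Theorem~3.1 of \cite{shen2026}. That theorem assumes \eqref{eq:SK}, Assumption~\ref{ass:trans}, and analyticity of $u$ and $v$, which implies Assumption~\ref{ass:cont}. It also assumes a Slater condition and that no function $F_g+\lambda G_g$ is constant. Analyticity and non-constancy serve there to make $M_g$ finite. Our proof makes no use of this finiteness, since the sets $A_g$ may be infinite in case (a). The Slater condition is not needed because Step~1 covers $\mu=0$.

\begin{remark}\label{rmk:iid}
The bound in (a) equals the one in \eqref{eq:SK} when $\max_gM_g=2$ and is strictly lower when $\max_gM_g>2$. If spending is i.i.d., then $a_t=\beta^{t-1}a_1$, so Lemma~\ref{lem:kakeya} applies and the theorem holds for all $\beta\ge1/2$, however small $\pi_{\min}$ is.
\end{remark}

\section{The scope of purification}\label{sec:scope}
We now ask how far the result depends on the optimality of the lottery and on the patience of the agent.

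\subsection{Lotteries that are not optimal}
Optimality is what allows one calendar to serve all states. If each state has its own calendar, optimality can be dropped in case (a). The separating line is then replaced by the fact that an average of points on a plane curve lies on one of its chords (\citealp{fenchel1929}). Fenchel's theorem plays the same role for repeated games in \cite{sorin1986}.
\begin{proposition}\label{prop:all}
Under Assumptions \ref{ass:cont} and \ref{ass:trans}, if $\beta\ge1/(1+\pi_{\min})$, then every $P\in\mathcal P(L)$ is purified by a plan that depends only on the date and the current state.
\end{proposition}

\subsection{Failure of purification for small discount factors}
\citet[Section~3.4.1]{shen2026} exhibit an economy with shifted log utility and $\beta=0.2$ in which lotteries are essential. A variant of their example covers every $\beta<1/2$. Thus the bound in (a) is best possible for constant spending, where $\pi_{\min}=1$. We make no such claim for $\pi_{\min}<1$.
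\begin{proposition}\label{prop:sharp}
Let $\mathcal G=\{0\}$, $I_0=[5/8,3/4]$, $u(c)=\log(c-1/2)$ and $v(\ell)=-\ell$. For every $\beta<1/2$ there is an initial debt $b_{-1}>0$ for which \eqref{eq:lottery} has a solution that cannot be purified.
\end{proposition}

\section{Conclusion}\label{sec:concl}
With complete markets, a patient government can replicate any optimal tax lottery by announcing two tax rules and the dates on which each applies. The patience this requires can be bounded in terms of the spending process alone. The argument rests on there being a single present-value constraint. It does not extend to explicit debt limits or to a bond-only economy, where \cite{shen2026} find that lotteries can strictly raise welfare.

\appendix
\section*{Appendix}
\section{Proofs of the complements}

\subsubsection*{Proof of Proposition \ref{prop:all}}
Fix $g$, and let $\Gamma=(F_g,G_g)$ and $W=\sum_{t\ge1}\beta^tp_t(g)$. Define a probability measure on $I_g$ by
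\[
\nu(B)=\frac1W\sum_{t\ge1}\ \sum_{g^t:\,g_t=g}\beta^t\pi(g^t|g_0)\,P\bigl(\ell_t(g^t)\in B\bigr).
\]
The histories ending in $g$ contribute $Wz$ to $(\bar F(P),\bar G(P))$, where $z=\int\Gamma\,d\nu$. We claim that
\[
z=(1-\theta)\Gamma(\ell^-)+\theta\,\Gamma(\ell^+)\quad\text{for some }\ell^-,\ell^+\in I_g\text{ and }\theta\in[0,1].
\]
This is clear if $\Gamma$ takes the value $z$. Otherwise $\Gamma-z$ has a continuous polar angle on $I_g$, whose range is a compact interval. If this interval were shorter than $180^\circ$, then $\Gamma-z$ would stay in an open half-plane bounded by a line through the origin, contradicting $\int(\Gamma-z)\,d\nu=0$. So two values of the angle differ by exactly $180^\circ$, and $z$ lies between the corresponding values of $\Gamma$. This proves the claim.

The sequence $a_t=\beta^tp_t(g)$ satisfies \eqref{eq:tail} with $D=1$. By Lemma~\ref{lem:kakeya}, there is a set $T_g$ with $\sum_{t\in T_g}a_t=\theta W$. In state $g$, choose $\ell^+$ at the dates in $T_g$ and $\ell^-$ at all other dates. The histories ending in $g$ then contribute $Wz$, as they do under $P$. Doing this for every $g$ purifies $P$. \hfill$\square$

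\subsubsection*{Proof of Proposition \ref{prop:sharp}}
Here $F_0(\ell)=\log(\ell-1/2)-\ell$ and $G_0(\ell)=\ell/(\ell-1/2)-\ell>0$, so
\[
F_0(3/4)-F_0(5/8)=\log2-1/8,\qquad G_0(5/8)-G_0(3/4)=17/8.
\]
Let $\lambda=(8\log2-1)/17>1/4$ and $H=F_0+\lambda G_0$. Then $H$ takes the same value at both endpoints of $I_0$. With $y=\ell-1/2\in[1/8,1/4]$ we have $H''(\ell)=(\lambda-y)/y^3>0$, so the two endpoints are the only maximizers of $H$.

Let $P^*$ put probability $1/2$ on each of the constant plans $5/8$ and $3/4$. Take $\ell_0^*=3/4$, and choose $b_{-1}>0$ so that the constraint in \eqref{eq:lottery} binds at $(\ell_0^*,P^*)$. The Lagrangian
\[
H(\ell_0)-\lambda b_{-1}u'(\ell_0)+\bar F(P)+\lambda\bar G(P)
\]
is at least the objective at every feasible pair, with equality at $(\ell_0^*,P^*)$. Since $u'$ is decreasing, this pair also maximizes the Lagrangian. It is therefore a lottery solution.

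A plan that purifies $P^*$ maximizes $\bar F+\lambda\bar G$, so it uses only the two endpoints. To match $\bar G(P^*)$, it must give each of them total discounted weight $\beta/(2(1-\beta))$. But the endpoint used at date $1$ receives weight at least $\beta$, which is larger than this when $\beta<1/2$. \hfill$\square$

\end{document}
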